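# Measuring Black Hole Parameters from a Few Chords of the Mirage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakharov et al. proposed to read the mass, spin and inclination of a Kerr black hole from its mirage, the boundary of its shadow. Recently Hioki proved that, at known mass, an arc of this curve fixes the spin and inclination. In this paper we replace the arc by the smallest possible number of measurements. Any four chords parallel to the projected spin axis determine the mass, spin, inclination, sense of rotation and offset of a Kerr black hole. Any five also determine the charge of a Kerr–Newman black hole. Neither number can be lowered, and extreme black holes are included. We prove that mirages which cross as often as possible have strictly ordered parameters, and we obtain exact error intervals from this. If the orientation on the sky is also unknown, any 29 points of the curved part of the mirage suffice, and almost any seven suffice in the Kerr case.

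## 1. Introduction

More than fifty years ago Bardeen [1] calculated the apparent shape of a rotating black hole (see also [2]). Falcke et al. [3] suggested looking for this shadow at the Galactic Center. Zakharov et al. [4] called its boundary a mirage and argued, from computed examples, that even its bright arc could give the mass, spin and inclination. Horizon-scale images of M87\* and Sgr A\* now exist [5].

Hioki and Maeda [6] related the spin and inclination to two shape observables by contour maps, and Wei et al. [7] used curvature radii at special points. Mars et al. [8] excluded continuous degeneracies of off-axis Kerr–Newman shadows. Hioki and Miyamoto [9] obtained uniqueness for whole Kerr–Newman contours, comparing points of equal orbital radius. Gralla and Lupsasca [10] found the polynomial equation of the Kerr mirage.

Recently Hioki et al. [11] recovered the spin and inclination numerically from three observables of an arc, without establishing injectivity. The strongest theorem known to us is due to Hioki [12]. For a non-extreme Kerr black hole of known angular mass, any arc determines the spin and inclination, even if its position and orientation are unknown. This theorem takes infinitely many exact points as input, and it gives no error estimate.

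Here the mass is unknown, and charge and extreme rotation are allowed. We show the following.

i) Four arbitrary chords parallel to the projected spin axis determine a Kerr mirage, and five determine a Kerr–Newman mirage. Both numbers are optimal (Theorem 1).

ii) Of two Kerr mirages with the same sense of rotation and three common chords, the one with larger $a/M$ has the smaller inclination (Theorem 2). This leads to exact error intervals.

iii) For an unknown orientation, the arc in [12] can be replaced by any 29 points (Theorem 3).

Counting zeros through alternating signs is a classical method of approximation theory [13, 14]. It applies here because the shadow is an intersection of discs whose squared radius is a simple rational function of the centre.

The paper is arranged as follows. In Section 2 we derive this description, and in Section 3 we check it for special observers. Sections 4 and 5 treat a general observer. Section 6 deals with errors and Section 7 with an unknown orientation. Sections 8 and 9 contain the discussion and conclusions.

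## 2. Mirage shapes

We use geometrical units and divide all lengths by the distance, so that $M$ is an angular mass. Let $a^2+Q^2\le M^2$ and let the inclination be $\theta\le\pi/2$. The mirage does not distinguish $\theta$ from $\pi-\theta$, or $Q$ from $-Q$. Put

$$p=a\sin\theta,\qquad q=a\cos\theta,\qquad k^2=M^2-a^2-Q^2,\qquad r_+=M+k .$$

We assume $p>0$, since otherwise the mirage is a circle.

The radial potential of a photon is [2, 15]

$$R(r)=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2],\qquad \Delta=(r-M)^2-k^2 .$$

Its impact parameters are $\alpha=\xi/\sin\theta$ and $\beta$, where $\beta^2=\eta+q^2-\xi^2\cot^2\theta$. We take sky coordinates $x=x_0+p-\alpha$, $y=\beta$, with an unknown offset $x_0$. Co-rotating photons then arrive on the side of small $x$. The opposite sense of rotation is obtained by $x\to-x$. In these coordinates

$$R=(r^2+u)^2-\Delta\rho^2,\qquad u=q^2+p(x-x_0),\qquad \rho^2=(x-x_0)^2+y^2 .$$

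A photon is captured if $R>0$ for all $r>r_+$, and then $r^2+u$ cannot vanish there. So the closed shadow is the set

$$r^2+u\ge\rho\sqrt\Delta\quad\text{for all } r>r_+ . \tag{1}$$

The mirage $\Gamma$ is its boundary.

**Proposition.** *Let $c=x_0+2p$. The shadow is the intersection, over $\tau>c$, of the discs $(x-\tau)^2+y^2\le W(\tau)$, where*

$$W=\frac{4\sigma\,(M^2\sigma^2-Q^2\sigma-q^2)}{(\sigma-1)^2},\qquad \sigma=\frac{\tau-x_0}{\tau-c}. \tag{2}$$

*Proof.* For $w=r-M>0$ put $\lambda=1+M/w$ and

$$U=2\lambda(w^2-k^2)-\lambda^2w^2,\qquad G=4\lambda^2(w^2-k^2).$$

Then $U'=2(w^3+Mk^2)/w^2>0$ and $G'=4\lambda U'$. Hence $G$ is a strictly concave function of $u=U(w)$, with slope $4\lambda$. For $k=0$ we extend it continuously to $u=-M^2$ and set $G=-\infty$ below that value.

For $u>-r_+^2$, the function $(r^2+u)/\sqrt\Delta$ tends to infinity at both ends of $(r_+,\infty)$. Its only stationary point is given by $U(w)=u$, and its value there is $\sqrt G$. For $u<-r_+^2$, condition (1) fails and $G<0$. So the shadow is the set $\rho^2\le G(u)$.

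A concave function is the infimum of its tangents. Since $G-4\lambda U=4\lambda^2(Mw+k^2)$, the shadow is given by

$$\rho^2\le 4\lambda u+4\lambda^2(Mw+k^2)\quad\text{for all } w>0 .$$

Completing the square in $x$ gives (2), with $\tau=x_0+2p\lambda$ and $\sigma=r/M$. ∎

For $k=0$ the line $u=-M^2$ may form a straight edge of the mirage, as in [4]. We call the rest of $\Gamma$ its *curved part*.

**Recovery of the parameters.** Equation (2) can be written as

$$W=\frac{P(\tau)}{\tau-c},\qquad P=8p\lambda\,[M^2\lambda^2-Q^2\lambda(\lambda-1)-q^2(\lambda-1)^2],\qquad \lambda=\frac{\tau-x_0}{2p}.$$

The cubic $P$ has leading coefficient $A$ and value $D=P(c)$, where

$$A=\frac{M^2-Q^2-q^2}{p^2}=1+\frac{k^2}{p^2}\ge1,\qquad D=8M^2p>0 .$$

The square bracket equals $-q^2$ at $\lambda=0$ and $M^2$ at $\lambda=1$. So $P$ has three real roots $e_3\le e_2\le e_1<c$, and the middle one is $x_0$.

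Put $f_i=c-e_i$. The value of the bracket at $\lambda=0$, and its value and derivative at $\lambda=1$, give

$$p=\frac{f_2}{2},\qquad M^2=\frac{Af_1f_3}{4},\qquad q^2=\frac{A(f_2-f_1)(f_3-f_2)}{4},\qquad \frac{Q^2}{M^2}=2-\frac{f_2}{f_1}-\frac{f_2}{f_3}. \tag{3}$$

Thus $W$ determines all the parameters. The black hole is uncharged exactly when $f_2$ is the harmonic mean of $f_1$ and $f_3$. Conversely, any $P/(\tau-c)$ with $A>0$ and three real roots below $c$ has the form (2), if we allow $Q^2$ to be any real number.

**Chords.** By a *chord* we mean the section of the shadow by a line $x=\text{const}$ through its interior. Its length $\ell(x)$ does not depend on the origin of $y$. By the Proposition,

$$g(x):=x^2+\frac{\ell(x)^2}{4}=\min_{\tau>c}\,[\,2\tau x+L(\tau)\,],\qquad L=W-\tau^2 . \tag{4}$$

We have $L''=2(A-1)+2D/(\tau-c)^3>0$ and $L'''<0$. So the minimum is attained at a single point $\tau(x)$, and

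$$g'=2\tau(x),\qquad g''=-4/L''<0,\qquad g'''>0 . \tag{5}$$

Along the mirage $\sigma>1$, and $\sigma$ increases with $x$. Also $\ell$ is strictly concave, because it is an attained minimum of chord lengths of discs.

**Variation of the parameters.** Put $h=\delta x_0/2p$, $v=\delta p/p$, $V=h+v$ and

$$N=M^2\sigma^2(\sigma-3)+2Q^2\sigma+q^2(\sigma+1).$$

Differentiating (2) gives $W'=-2N/[p(\sigma-1)]$. At fixed $\tau$ it also gives

$$\delta W=\frac{4T}{(\sigma-1)^2},\qquad T=\delta(M^2)\sigma^3-\delta(Q^2)\sigma^2-\delta(q^2)\sigma+(V\sigma-h)N . \tag{6}$$

By (4), $\delta g(x)=\delta W(\tau(x))$. In units in which the unvaried mass is 1, the coefficients of $T=\sum T_i\sigma^i$ are

$$\begin{aligned}
T_4&=V,\qquad T_3=\delta(M^2)-3V-h,\qquad T_0=-q^2h,\\
T_2&=-\delta(Q^2)+(2Q^2+q^2)V+3h,\\
T_1&=-\delta(q^2)+q^2V-(2Q^2+q^2)h .
\end{aligned} \tag{7}$$

## 3. Equatorial and polar observer cases

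For an equatorial observer of a Kerr black hole, $W=4M^2\sigma^3/(\sigma-1)^2$. The smallest disc has $\sigma=3$, radius $3\sqrt3\,M$ and centre $\alpha=-2a$. This gives the top point of the mirage described in [4].

For a polar observer, $p\to0$ and the discs become concentric. The mirage is a circle of radius $\min_\sigma\sqrt W$. For $a=M$ this is $(2+2\sqrt2)M\approx4.828M$, in agreement with Table 1 of [4].

The shape of a circle carries only one number, so no uniqueness is possible in the polar case. For a circle $g$ is linear. By (5), it therefore has at most two chords in common with a non-circular mirage.

## 4. General position of the observer

Consider two mirages $\Gamma_1,\Gamma_2$ with parallel projected spin axes. We place both mirror axes on $y=0$. We say that they *share a chord* at $x$ if $\ell_1(x)=\ell_2(x)$.

**Theorem 1.** *Two different Kerr–Newman mirages share at most four chords. If they share four, they have the same sense of rotation and can be numbered so that*

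$$A_2>A_1,\qquad M_2<M_1,\qquad p_2>p_1,\qquad q_2>q_1,\qquad \frac{|Q_2|}{M_2}<\frac{|Q_1|}{M_1}. \tag{8}$$

*Hence any five chords determine $M,a,|Q|,\theta,x_0$ and the sense of rotation. Any four do so if $|Q|/M$ is known, in particular for Kerr black holes.*

For opposite senses of rotation, $g_1'''$ and $g_2'''$ have opposite signs by (5). Rolle's theorem then allows at most three common chords. So we assume equal senses and define

$$\Pi(\tau)=(\tau-c_1)P_2-(\tau-c_2)P_1=(\tau-c_1)(\tau-c_2)(W_2-W_1).$$

This is a non-zero polynomial of degree at most four. Its $\tau^4$ coefficient is $A_2-A_1$, and $\Pi(c_i)=(c_2-c_1)D_i$. Let $c_*=\max(c_1,c_2)$.

**Lemma 1.** *Let $x_1<\dots<x_n$, and let $\epsilon_j=\pm1$ be alternating signs with $\epsilon_j(\ell_2-\ell_1)(x_j)\ge0$. Then there are $\tau_1>\dots>\tau_n\ge c_*$ with $\epsilon_j\Pi(\tau_j)\ge0$. Strict inequalities pass to strict inequalities. If $c_2\ge c_1$ and $\epsilon_n=-1$, then $\tau_n>c_*$.*

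*Proof.* Let $\tau_j$ be the minimizer $\tau(x_j)$ for $\Gamma_1$ if $\epsilon_j=1$, and for $\Gamma_2$ if $\epsilon_j=-1$. A line of slope $2\tau_j$ supports the strictly concave function $\min(g_1,g_2)$ at $x_j$. So the $\tau_j$ decrease strictly. Neighbouring $\tau_j$ come from different mirages, so $\tau_j>c_*$ for $j<n$.

If $\tau_j>c_*$ and $\epsilon_j=1$, then

$$2\tau_jx_j+L_1(\tau_j)=g_1(x_j)\le g_2(x_j)\le2\tau_jx_j+L_2(\tau_j),$$

so $\Pi(\tau_j)\ge0$. The case $\epsilon_j=-1$ is symmetric.

If $\tau_n\le c_*$, the mirage that supplied $\tau_n$ has the strictly smaller $c$. Then $\epsilon_n\Pi(c_*)>0$, and we replace $\tau_n$ by $c_*$. ∎

**Lemma 2.** *If $c_1<c_2$ and $\Pi$ has four zeros in $(c_2,\infty)$, counted with multiplicity, then (8) holds.*

*Proof.* Since $\Pi(c_2)>0$, we have $A_2>A_1$ and $\Pi>0$ on $(-\infty,c_2]$. We first order the roots $e_i$ of $P_1$ and $e_i'$ of $P_2$. Then we join the two mirages by a path.

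Evaluating $\Pi$ at these roots gives $P_2(e_i)<0$ and $P_1(e_i')>0$. In particular, either $e_3'>e_1$ or $e_3<e_3'<e_2$.

Suppose that $e_3'>e_1$. The function $\log(W_1/W_2)$ has four zeros beyond $c_2$. So its derivative

$$\sum_i\frac1{\tau-e_i}-\sum_i\frac1{\tau-e_i'}-\frac1{\tau-c_1}+\frac1{\tau-c_2}=:\sum_m\frac{\gamma_m}{\tau-\nu_m}$$

has three zeros $\zeta_1,\zeta_2,\zeta_3>c_2$. Ordered by their nodes $\nu_m$, the weights $\gamma_m$ change sign only twice. Hence there is a quadratic $\psi$ with $\gamma_m\psi(\nu_m)>0$ for all $m$. Expanding $\psi(\nu)/\prod_i(\zeta_i-\nu)$ in partial fractions gives

$$\sum_m\frac{\gamma_m\psi(\nu_m)}{\prod_i(\zeta_i-\nu_m)}=0,$$

also when some $\zeta_i$ coincide. All terms of this sum are positive, which is a contradiction.

Thus $e_3<e_3'<e_2$. Since $P_2(e_2)$ and $P_2(e_1)$ are negative, we obtain

$$e_3<e_3'\le e_2'<e_2\le e_1<e_1' .$$

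Now put $\hat c=(1-s)c_1+sc_2$ and $\hat P=(1-s)P_1+sP_2$ for $0<s<1$. Then

$$\Pi=(\tau-\hat c)(P_2-P_1)+(c_2-c_1)\hat P,\qquad \frac{\partial}{\partial s}\,\frac{\hat P}{\tau-\hat c}=\frac{\Pi}{(\tau-\hat c)^2}. \tag{9}$$

The first identity gives $\hat P(\hat c)>0$. So $\hat P$ has the signs $-,+,-,+$ at $e_3,e_3',e_1,\hat c$, and it has three simple roots below $\hat c$. Formulas (3) therefore define parameters that are smooth for $0<s<1$ and continuous at the ends. They satisfy $q^2>0$ and $Q^2+q^2<M^2$.

Fix $s$ and use units with $M=1$. By (6) and (9), the derivative along the path corresponds to a positive multiple of

$$T=q^2\prod_{i=1}^4(\sigma-\sigma_i),\qquad \sigma_i>1 .$$

Let $E_1,\dots,E_4$ be the elementary symmetric functions of the $\sigma_i$, so that $E_2>E_1>4$. Equations (7) give $V=q^2$, $h=-E_4$ and

$$\begin{aligned}
v&=q^2+E_4,\\
\delta(M^2)&=-q^2(E_1-3)-E_4,\\
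\delta(Q^2/M^2)&=-q^2\,[E_2-Q^2(E_1-1)-q^2]-(3-Q^2)E_4,\\
\delta(q^2)&=q^2E_3+q^4+(2Q^2+q^2)E_4 .
\end{aligned}$$

So $p$ increases and $M$ decreases. Since $q^2<1-Q^2$ and $Q^2<1$, the square bracket exceeds $E_2-E_1+1>0$. Hence $Q^2/M^2$ decreases strictly. It is non-negative at $s=1$, so it is non-negative on the whole path. The last line then shows that $q$ increases. ∎

*Proof of Theorem 1.* Let the mirages share $n$ chords. Number them so that $c_2\ge c_1$, and so that $D_2\ge D_1$ if $c_2=c_1$. Apply Lemma 1 with $\epsilon_n=-1$.

We use a standard fact [14]. If a polynomial is alternately $\ge0$ and $\le0$ at $n+1$ points, then it has at least $n$ zeros, with multiplicity, in the closed interval that they span.

If $c_1=c_2$, the cubic $P_2-P_1$ alternates in this way at $c_2,\tau_n,\dots,\tau_1$. So $n\le3$.

If $c_1<c_2$, then $\Pi$ alternates at the same points and $\Pi(c_2)>0$. So it has at least $n$ zeros beyond $c_2$. Thus $n\le4$, and for $n=4$ Lemma 2 applies. ∎

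**Optimality.** The map from the four Kerr parameters $(M,a,\theta,x_0)$ to four chord lengths is continuous and injective. By invariance of domain it is open where $a<M$ and $\theta<\pi/2$. We can therefore change one chord and keep the other three. So three chords never determine such a mirage. In the same way, four chords never determine a non-extreme mirage with $Q\ne0$ and $\theta<\pi/2$.

## 5. Spin and inclination of a Kerr black hole

**Theorem 2.** *Let two different Kerr mirages with the same sense of rotation share three chords. Then they can be numbered so that*

$$A_2<A_1,\qquad \theta_2<\theta_1,\qquad a_2/M_2>a_1/M_1 .$$

*Hence, for a known sense of rotation, three chords determine the mirage if either $\theta$ or $a/M$ is known.*

*Proof.* In the first two steps we put $M=1$.

*Step 1: a bound on the visible orbits.* By (4), $\ell^2/4=W-W'^2/4$. So at a chord

$$N^2<4p^2\sigma(\sigma^2-q^2)\le4(1-q^2)\sigma(\sigma^2-q^2).$$

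With $j=q^2/\sigma^2$ we have the identity

$$N^2-4(1-q^2)\sigma(\sigma^2-q^2)=\sigma^3(\sigma-1)^2\,[(1+j)^2\sigma-4(1-j)].$$

Since $\sigma>1$, it follows that

$$3-6j-j^2>0 . \tag{10}$$

*Step 2: variations that keep three chords fixed.* Let the chords correspond to $\sigma_1<\sigma_2<\sigma_3$, with elementary symmetric functions $E_1,E_2,E_3$. Such a variation has

$$T=(V\sigma+\nu)(\sigma^3-E_1\sigma^2+E_2\sigma-E_3).$$

For $Q^2=\delta(Q^2)=0$, the coefficients $T_2$ and $T_0$ in (7) require

$$E_2V-E_1\nu=q^2V+3h,\qquad E_3\nu=q^2h .$$

Up to a common factor, the only solution is

$$V=3E_3+q^2E_1,\qquad \nu=q^2(E_2-q^2),\qquad h=E_3(E_2-q^2).$$

Then $T_3$ and $T_1$ fix $\delta(M^2)$ and $\delta(q^2)=E_3V-E_2\nu+q^2v$. Since $V>0$ and $\nu\ge0$,

$$p^2\delta A=\delta(M^2)-\delta(q^2)-2(1-q^2)v=T(1)<0 .$$

For $\omega=\cot^2\theta=q^2/p^2$ we have $p^2\delta\omega=\delta(q^2)-2q^2v$, that is,

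$$p^2\delta\omega=3E_3^2+q^2(E_1E_3-E_2^2-3E_3+E_2E_3)+q^4(E_2-E_1-E_3).$$

Let $Z_1,Z_2,Z_3$ be the elementary symmetric functions of $z_i=1/\sigma_i\in(0,1)$. Then

$$\frac{p^2\delta\omega}{E_3^2}=\Big[3-q^2(Z_1^2-Z_2)-q^4Z_3^2\Big]+q^2\Big[Z_1-3Z_3-q^2Z_3\prod_i(1-z_i)\Big].$$

The largest $z_i$ is $z_1$, so $Z_1^2-Z_2\le6z_1^2$ and $Z_3^2\le z_1^4$. The first bracket is therefore positive by (10). The second is non-negative, because $q\le1$ and

$$Z_1-3Z_3\ge z_1(1-z_2z_3)\ge z_1(1-z_2)\ge Z_3\prod_i(1-z_i).$$

Thus the variations that fix three chords form a line, and it is spanned by a vector with $\delta\omega>0>\delta A$.

*Step 3: finite differences.* We use $M,x_0,\omega,A$ as coordinates. Let $x_1<x_2<x_3$ be the positions of the shared chords.

For each $\omega\ge0$ and $A>1$, exactly one pair $(M,x_0)$ reproduces the chords at $x_1$ and $x_3$. To see this, consider secants of the upper half of the mirage of unit mass. We need one with a given slope and a given ratio of the height of its lower end to its horizontal extent. Raise a secant of that slope from the position where its lower end lies on the axis until it becomes tangent. The ratio then increases strictly from $0$ to $\infty$.

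This pair depends smoothly on $(\omega,A)$. Indeed, a variation of $M$ and $x_0$ alone is a dilation about a point of the axis, or a translation along it. It leaves $\ell(x)$ stationary only where the tangent passes through that point, or is horizontal in the case of a translation. By strict concavity this happens for at most one $x$, so the implicit function theorem applies. It also gives a smooth solution near each of the two given mirages when these have $A=1$.

Let $Y(\omega,A)$ be the length of the chord at $x_2$ for this solution. By Step 2, the kernel of $dY$ is a line with $\delta\omega\,\delta A<0$. So the two partial derivatives of $Y$ are non-zero and have the same sign. By connectedness this sign is constant.

It follows that the two given mirages, which have equal $Y$, cannot be joined by a non-trivial segment on which neither $\omega$ nor $A$ decreases. If such a segment meets $A=1$, we raise it by $\varepsilon$ in $A$ and let $\varepsilon\to0$. The increment of $Y$ stays away from zero, because $Y$ is smooth with non-zero derivative near the ends.

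The two points $(\omega,A)$ are also different, by the uniqueness of $(M,x_0)$ and its limit at $A=1$. So we can number the mirages with $\omega_2>\omega_1$ and $A_2<A_1$. Finally, $a^2/M^2=(1+\omega)/(A+\omega)$ decreases with $A$ and, for $A>1$, increases with $\omega$. ∎

Knowing the mass does not always save a chord. In Step 2,

$$\delta(M^2)=(E_2-q^2)(E_3+q^2)-(E_1-3)(3E_3+q^2E_1).$$

For $a=1$ and $q=3/5$, all $\sigma\in(1,7/2]$ are visible. The expression is positive near $(\sigma_i)=(1,1,1)$ and negative near $(1,1,7/2)$, and these signs persist for slightly smaller $a$. So at fixed mass the map $(a,\theta,x_0,x_j)\mapsto(\ell(x_j),x_j)$ has Jacobians of both signs on a connected domain. Such a map is not injective.

## 6. Measurements with errors

**Corollary.** *Let two mirages have the same sense of rotation, and order the chords from the co-rotating side.*

*(a) If both are Kerr mirages and $\ell_2-\ell_1$ has the signs $-,+,-,+$ at four chords, then $a_2/M_2>a_1/M_1$ and $\theta_2<\theta_1$.*

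*(b) If $\ell_2-\ell_1$ has the signs $+,-,+,-,+$ at five chords, then $M_2<M_1$, $a_2>a_1$ and $|Q_2|<|Q_1|$.*

*Proof.* By continuity the mirages share three chords in case (a) and four in case (b). So only the numbering in Theorems 2 and 1 is in question.

In (a) the wrong numbering means $A_2>A_1$. Lemma 1 gives four strictly alternating signs of $\Pi$, with $\Pi(\tau_1)<0$, whereas $\Pi>0$ at infinity. Hence $\Pi$ has four zeros beyond $c_*$. Then $c_1\ne c_2$, since otherwise $c_*$ would be a fifth zero. Lemma 2 now gives different values of $|Q|/M$, which is false.

In (b) the wrong numbering means $A_2<A_1$. The same argument gives five zeros of $\Pi$, which is impossible. ∎

Suppose that four chord lengths are known to lie in intervals $(\ell_j^-,\ell_j^+)$. Suppose also that there are Kerr mirages, with the given sense of rotation, whose chords are

$$(\ell_1^-,\ell_2^+,\ell_3^-,\ell_4^+)\qquad\text{and}\qquad(\ell_1^+,\ell_2^-,\ell_3^+,\ell_4^-).$$

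By (a), every Kerr black hole of that sense compatible with the data has $a/M$ and $\theta$ strictly between the values for these two. If both have $a<M$ and $\theta<\pi/2$, the bounds are exact, because the chord map is open there.

Thus two fits give the full range of spin and inclination, with no linearization. Part (b) does the same for $M$, $a$ and $|Q|$ with five chords.

## 7. Unknown orientation of the mirage

We now allow any position and orientation on the sky. A Kerr mirage then has six parameters, and a Kerr–Newman mirage has seven.

**Theorem 3.** *(a) The curved part of a mirage meets any other Kerr–Newman mirage in at most 28 points. So any 29 of its points determine $M,a,|Q|,\theta$, the position and the orientation.*

*(b) Almost any seven points of the curved part determine a Kerr mirage among Kerr mirages. Almost any eight determine a Kerr–Newman mirage.*

*(c) A non-extreme mirage meets every other mirage with sufficiently close parameters in at most eight points. The number eight cannot be lowered.*

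*Proof.* (a) The use of an irreducible equation follows Hioki [12]. Put $t=\tau-c$, $X=x-c$, $S=X^2+y^2$ and $\kappa=A-1$. Write

$$W=At^2+Bt+C+D/t ,$$

where $B,C,D>0$ because the roots of $P$ lie below $c$. Let $b=B+2X$ and $n=C-S$.

On the curved part, the polynomial $t[W-(X-t)^2-y^2]=\kappa t^3+bt^2+nt+D$ has a double root. So $F=0$ there, where

$$F=\begin{cases}b^2n^2-4\kappa n^3-4Db^3+18\kappa Dbn-27\kappa^2D^2,&\kappa>0,\\ n^2-4Db,&\kappa=0 .\end{cases}$$

Conversely, all but finitely many complex zeros of $F$ come from a double root $t\ne0$. They therefore satisfy

$$X=t-W'/2,\qquad y^2=W-W'^2/4 .$$

The last expression is positive at chords and negative for small $t>0$. So it is not the square of a rational function, and the zero set of $F$ is irreducible.

The polynomial $F$ is not a proper power either. For $\kappa>0$ its leading form $4S^2(X^2+\kappa S)$ has simple factors. For $\kappa=0$, the equality $F=H^2$ would give $4Db=(n-H)(n+H)$, which is impossible by degree. So $F$ is irreducible.

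The curve $F=0$ has a double point at each of the two circular points at infinity, with tangents $X\pm iy=0$. These tangents meet at $X=y=0$, so the curve determines this origin. The remaining data are read off as follows.

- For $\kappa>0$, the leading form gives $\kappa$, the line of the $X$ axis and the normalization of $F$. As a polynomial in $X$ and $S$, $F$ has the coefficients $4B$, $-8C$ and $-32D$ at $XS^2$, $X^2S$ and $X^3$. The condition $B>0$ orients the axis.
- For $\kappa=0$, all data are read from $F=S^2-2CS-8DX+C^2-4DB$.

By (3), different mirages therefore have different irreducible curves. Each circular point contributes at least four intersections. So Bézout's theorem leaves at most $36-8=28$ finite ones.

If the other mirage is extreme, its curved part gives at most $24-8=16$ points and its straight edge at most two more. A circle gives at most 12.

(b) Kerr mirages form a six-dimensional semialgebraic family. By (a), each other member contains only finitely many 7-tuples of points of the given curved part. All such tuples therefore form a semialgebraic set of dimension at most six [16], and this set has measure zero. The Kerr–Newman case is the same, with one more parameter.

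(c) The mirage is the smooth curve $\Phi:=g(x)-x^2-y^2=0$. We vary $A,B,C,D,c$, the origin of $y$ and the orientation. A non-zero variation gives

$$\delta\Phi=\frac{K(\tau)}{(\tau-c)^2}+y\,(\gamma_0+\gamma_1\tau),$$

where $K$ has degree at most four and $K,\gamma_0,\gamma_1$ do not all vanish. The number of zeros of $\delta\Phi$ on the mirage, with multiplicity, is at most the number of zeros of

$$K^2-(\tau-c)^4y^2(\gamma_0+\gamma_1\tau)^2 .$$

This is a polynomial in $\tau$ of degree at most eight. It is non-zero because $y^2$ is not a square.

Suppose that a sequence of other mirages converged to the given one, each meeting it in nine points. Restrict their functions $\Phi$ to the given mirage and divide by the distance in parameters. A subsequence converges smoothly to the $\delta\Phi$ of a non-zero variation. By Rolle's theorem this limit has nine zeros with multiplicity, which is impossible.

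Eight points are attained by the ends of four shared chords (Section 4). ∎

## 8. Discussion

The chords in Theorems 1 and 2 may be placed anywhere. They need not pass through characteristic points, and they may all lie in the bright co-rotating arc emphasized in [4]. Only the direction of the projected spin axis has to be known, for example from a jet. If the mirror axis itself is known, each chord can be replaced by one of its end points. Four chords then fix a Kerr black hole, and a fifth tests the Kerr hypothesis against the whole Kerr–Newman family.

If the mirror axis and the tangents are measured, the inversion is explicit. The normal at an off-axis point of the curved part meets the axis at $\tau$, and its length is $\sqrt{W(\tau)}$. Five pairs $(\tau_j,W_j)$ with different $\tau_j$ give the linear system $(\tau_j-c)W_j=P(\tau_j)$ for $c$ and $P$. A solution $(\tilde c,\tilde P)$ of the homogeneous system would make the quartic $\tilde cP+(\tau-c)\tilde P$ vanish identically. This forces $\tilde cD=0$, so the system is non-singular. Formulas (3) then give the parameters.

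There are two limitations. First, for an unknown orientation we have not found the least number of points that always suffices. It lies between 7 and 29 for Kerr and between 9 and 29 for Kerr–Newman. Theorem 3(c) settles only the local Kerr–Newman problem.

Second, our results concern the mirage itself. An observed ring differs from it by an amount that depends on the emission, and this difference must be included in the intervals of Section 6. Those intervals become wide when $a\sin\theta/M$ is small, because the mirage is then nearly circular.

## 9. Conclusions

The proposal of Zakharov et al. [4] can be carried out, in principle, with exactly as many measurements as there are unknowns. Any four chords parallel to the projected spin axis determine a Kerr black hole, and any five determine a Kerr–Newman black hole. This holds for every non-zero spin, including the extreme one, and for every off-axis observer.

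For a known inclination and sense of rotation, three chords give the mass and spin of a Kerr black hole. For inexact data, two alternating choices of the error bounds give the exact range of spin and inclination whenever both correspond to non-extreme, non-equatorial mirages. With no knowledge of the orientation, 29 points of the curved part always suffice.
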